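\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Rset}{\mathbb R}
\newcommand{\Cset}{\mathbb C}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\bd}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\Ball}{\mathcal B}
\newcommand{\area}{\operatorname{area}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\diag}{\operatorname{diag}}

\title{\MakeUppercase{Square Pegs on Two Boundaries}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toeplitz asked whether every Jordan curve contains the vertices of a square.
We prove a version of this statement for two curves, with no regularity assumption.
(1)~If one Jordan curve lies inside another and encloses at least three quarters of its area,
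then some square has two adjacent vertices on each curve.
The condition on the areas cannot be dropped.
(2)~For a rectangle whose diagonals meet at an angle $\theta$, the fraction $(\pi+\theta)/2\pi$ suffices,
and the curves can be replaced by the boundaries of a simply connected open set and of any connected compact set inside it.
The proof bounds a symplectic critical value by running the curve shortening flow,
and uses a Morse index to control how fast that value can fall.
\end{abstract}

\section{Introduction}

Let $A$ and $B$ be disjoint sets in the plane, and let $0<\theta<\pi$.
A \emph{$\theta$-rectangle between $A$ and $B$} is a rectangle with vertices $z,z',w,w'$, in counterclockwise order,
such that $z,z'\in A$, $w,w'\in B$, and the side $zz'$ subtends the angle $\theta$ at the center.
For $\theta=\pi/2$ it is a square.
We start with a case that can be settled by hand.

\addtocounter{theorem}{-1}
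\begin{theorem}\label{thm:circles}
There is a $\theta$-rectangle between concentric circles of radii $1$ and $r<1$ if and only if $r\ge\tan(\theta/4)$.
\end{theorem}

\begin{proof}
Put $k=\cot(\theta/2)$.
Up to symmetry, the vertices are $(\cos t,\pm\sin t)$ and $(\cos t-2k\sin t,\pm\sin t)$ with $0<t<\pi$.
The squared norm of the last two is a quadratic form in $(\cos t,\sin t)$ with determinant $1$ and trace $2+4k^2$.
Its least eigenvalue is $(\sqrt{1+k^2}-k)^2=\tan^2(\theta/4)$, and it takes every value between this number and $1$.
\end{proof}

Thus nested curves need not have a square between them when the inner one is small.
We show that a comparison of areas is all that is required, whatever the shapes of the curves.

\subsection*{Squares between nested curves}

\begin{theorem}\label{thm:square}
Let $\Gamma$ and $\Gamma'$ be disjoint Jordan curves with $\Gamma'$ inside $\Gamma$.
If $\Gamma'$ encloses at least $3/4$ of the area enclosed by $\Gamma$, then there is a square with two adjacent vertices on $\Gamma$ and the other two on $\Gamma'$.
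\end{theorem}

In other words, a planar annulus has a square on its boundary as soon as its hole is three times as large as the annulus itself.
The curves are only assumed to be continuous.
They may be long and thin, may spiral at every scale, and need not be close to each other in the Hausdorff distance.

Theorem~\ref{thm:square} does not settle the square peg problem of Toeplitz~\cite{matschke-survey}, which concerns a single curve and remains open:
if $\Gamma'$ tends to $\Gamma$, our squares may shrink to a point.

\subsection*{Rectangles and compact sets}

Barba et al.~\cite{barba} proved that the boundary of any compact set in $\Rset^3$ containing the origin carries an equilateral triangle centered at the origin,
and they compared this with the problem of Toeplitz.
Our main result, proved in Section~\ref{sec:nested}, gives squares and rectangles in similar generality.
It contains Theorem~\ref{thm:square}.

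\begin{theorem}\label{thm:main}
Let $\Omega\subset\Rset^2$ be a bounded, simply connected open set, let $P\subset\Omega$ be compact and connected, and let $0<\theta<\pi$. If
\[
\area(P)\ \ge\ \frac{\pi+\theta}{2\pi}\,\area(\Omega),
\]
then there is a $\theta$-rectangle between $\bd\Omega$ and $\bd P$.
\end{theorem}

By Theorem~\ref{thm:circles}, the best possible fraction is at least $\tan^2(\theta/4)$.
For squares it therefore lies between $3-2\sqrt2$ and $3/4$.
As $\theta\to\pi$, both bounds approach $1$ at a rate linear in $\pi-\theta$.
When $\Omega$ is nearly round, or $\theta$ is small, the following by-product is stronger.

\begin{theorem}\label{thm:disk}
The conclusion of Theorem~\ref{thm:main} also holds if $\Omega$ lies in a disk of radius $R$ and $\area(P)\ge\theta R^2$.
\end{theorem}

\subsection*{Shortening the outer curve}

In Section~\ref{sec:value} we attach a critical value $c(H)$ to each function $H$ on the space of pairs of points.
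Take a function of height $M$ supported on the product of the two regions.
If there is no rectangle between the curves, then $c(H)=M$ for every $M$ below the inner area.
So we need an upper bound on $c(H)$ in terms of the outer area alone.

To obtain it, we replace the inner curve by the outer one and let that curve move by its curvature.
The enclosed area falls at the rate $2\pi$ until the curve disappears.
Meanwhile $c(H)$ falls at a rate equal to the total turning of two arcs cut off by a rectangle.
These arcs can be very complicated, but the critical point has a bounded Morse index,
and this limits their total turning to $\pi+\theta$ (Sections~\ref{sec:index} and~\ref{sec:flow}).
The fraction in Theorem~\ref{thm:main} is the ratio of the two rates.

\subsection*{Related work}

Greene and Lobb~\cite{gl-rect} proved that smooth Jordan curves inscribe rectangles of all shapes, and Asano and Ike~\cite{asano-ike} extended this to rectifiable curves.
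For an arbitrary Jordan curve of diameter $2R$ enclosing area $a$, Greene and Lobb~\cite{gl-measure} showed that the inscribed angles $\theta$ form a set of measure at least $a/R^2$.
The symplectic description of rectangles, the use of spectral invariants for them~\cite{gl-floer}, and the idea of differentiating such an invariant~\cite{gl-measure} come from their work.

The closest results for two curves concern Tao's periodic square peg conjecture~\cite{tao}, which says that the union of two disjoint periodic curves contains the vertices of a square.
It was proved by Hugelmeyer~\cite{hugelmeyer} and extended by Naseri Sadr~\cite{sadr1,sadr2} and Valerio~\cite{valerio}.
Those curves live on a cylinder, where a nonvanishing Floer homology forces an intersection.
In the plane, Theorem~\ref{thm:circles} shows that any argument must be quantitative.
I know of no earlier result for two closed curves under a hypothesis on their areas alone.
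Matschke's annulus theorem~\cite{matschke-relatives} is different: it treats one curve confined to a round annulus.

The construction of $c(H)$ follows Conley and Zehnder~\cite{cz83}, Viterbo~\cite{viterbo}, and Hofer and Zehnder~\cite{hz}.
Capacities with a twisted boundary condition like ours were studied by Jin and Lu~\cite{jin-lu}.
That symplectic areas change under mean curvature flow at rates governed by angles and Maslov indices is a known principle~\cite{joyce,palmer-woodward}.
Its use for inscribed figures appears to be new.

\section{A critical value}\label{sec:value}

We identify the plane with $\Cset$, give $\Cset^2$ its Euclidean inner product, and fix $\theta\in(0,\pi)$.
For real $\alpha$, put
\[
R_\alpha(z,w)=(m+e^{i\alpha}v,\ m-e^{i\alpha}v),\qquad m=\frac{z+w}2,\quad v=\frac{z-w}2 .
\]
This map is unitary, has determinant $e^{i\alpha}$, and fixes the diagonal $\Delta=\{z=w\}$.
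If $(z',w')=R_\theta(z,w)$, then
\begin{equation}\label{eq:side}
|z'-z|=|w'-w|=\sin(\theta/2)\,|z-w| ,
\end{equation}
and for $z\ne w$ the points $z,z',w,w'$ form a $\theta$-rectangle.

Fix an open ball $\Ball\subset\Cset^2$, large enough for everything that follows.
A \emph{Hamiltonian} is a smooth function $H\ge0$ with compact support in $\Ball$.
An \emph{orbit} of $H$ is a path $x\colon[0,1]\to\Cset^2$ with
\[
\dot x=-i\nabla H(x),\qquad x(1)=R_\theta\, x(0).
\]
Among paths with this boundary condition, the orbits are the critical points of the \emph{action}
\[
\A_H(x)=\frac12\int_0^1\langle -i\dot x,x\rangle\,ds+\int_0^1H(x)\,ds .
\]
The first term is unchanged when $x$ is translated along $\Delta$.
For a closed path it is the sum of the signed areas enclosed by the two coordinates.

With our boundary condition, the operator $-i\,d/ds$ has the orthogonal eigenfunctions
\[
e^{2\pi iks}(1,1),\qquad e^{i(\theta+2\pi k)s}(1,-1)\qquad(k\in\Zset),
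\]
with eigenvalues $2\pi k$ and $\theta+2\pi k$, and they span $L^2$.
Let $E_N$ be the complex span of those with $|k|\le N$.
It splits by the sign of the eigenvalue as $E^-\oplus\Delta\oplus E^+$.
The real dimension of $E^-$ is $4N$, and the eigenvalues on $E^+$ are at least $\theta$.

\subsection*{The index}

Let $S(s)$, $0\le s\le1$, be a continuous path of real symmetric operators on $\Cset^2$.
Write $n_N(S)$ for the number of negative eigenvalues of the real quadratic form $\int\langle-i\dot\xi+S\xi,\xi\rangle\,ds$ on $E_N$, and put
\[
\mu(S)=\sup_{\varepsilon>0}\ \liminf_{N\to\infty}\ \bigl(n_N(S+\varepsilon I)-4N\bigr).
\]
Clearly $S\le S'$ implies $\mu(S)\ge\mu(S')$.
For an orbit $x$ of $H$, we write $\mu(x)$ for $\mu(\nabla^2H(x(\cdot)))$.

The \emph{flow} of $S$ is the symplectic path $\Psi$ with $\dot\Psi=-iS\Psi$ and $\Psi(0)=I$.
We use the index theorem of Conley and Zehnder~\cite{cz84} (see also \cite{abbondandolo,long}) in the following form.
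If $1$ is not an eigenvalue of $R_{-\theta}\Psi(1)$, then $n_N(S)=4N+2+\CZ(R_{-\theta s}\Psi(s))$ for all large $N$, and hence
\begin{equation}\label{eq:cz}
\mu(S)=2+\CZ\bigl(s\mapsto R_{-\theta s}\Psi(s)\bigr).
\end{equation}
The substitution $\xi(s)=R_{\theta s}y(s)$ turns this into the usual statement for closed loops $y$.
(The coefficients need not be periodic, as one sees by approximating them in $L^2$.)

Here $\CZ$ is the Conley--Zehnder index of a symplectic path that starts at $I$ and ends at a matrix without the eigenvalue $1$.
It is invariant under conjugation and under homotopies through such paths, and it is additive under direct sums.
In the plane, the path $e^{i\beta s}$ with $0<\beta<2\pi$ has index $1$.
A planar path with a hyperbolic endpoint has index $k$ if it turns the eigenvectors of that endpoint counterclockwise by $k\pi$.

\subsection*{The minimax}

\begin{proposition}\label{prop:value}
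One can assign to each Hamiltonian $H$ a number $c(H)$ with the following properties.
\begin{enumerate}
\item[(i)] $c(H)=\A_H(x)$ for some orbit $x$ with $\mu(x)\le2$.
\item[(ii)] If $H\le H'$, then $c(H)\le c(H')\le\max H'$.
\item[(iii)] If $x_0\in\Delta$ and $H(x)\ge H(x_0)-\frac\theta2|x-x_0|^2$ for all $x$, then $c(H)\ge H(x_0)$.
\item[(iv)] Let $H_t$, $0\le t\le t_*$, be a smooth family of Hamiltonians.
Suppose that $\int_0^1(\bd_tH_t)(x)\,ds\ge-b$ for every $t$ and every orbit $x$ of $H_t$ with $\mu(x)\le2$.
Then $c(H_0)\le c(H_{t_*})+b\,t_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a lattice $\Lambda\subset\Delta$ such that the translates of $\overline{\Ball}$ are disjoint, and replace $H$ by the sum of its translates.
This creates no orbits other than translates of the old ones.
The action then defines a smooth function $F$ on
\[
X=E_N/\Lambda=(\Delta/\Lambda)\times E^-\times E^+ .
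\]
It differs from a nondegenerate quadratic form on $E^-\times E^+$ by a bounded function with bounded gradient.
For such functions the minimax theory is standard~\cite{viterbo}.
The cycle $(\Delta/\Lambda)\times E^-$ defines a class of degree $d=4N+2$ in the homology of $X$ relative to a very low sublevel set.
Let $c_N(H)$ be the infimum of the numbers $\ell$ such that this class can be represented in $\{F\le\ell\}$.

The number $c_N(H)$ is monotone in $F$ and $1$-Lipschitz in the supremum norm.
If $F$ is a Morse function, it is the value at a critical point of index $d$.
By approximation, it is always the value at a critical point of index at most $d$.
Since every cycle in the class meets $x_0+E^+$,
\[
\min_{x_0+E^+}F\ \le\ c_N(H)\ \le\ \max_{\Delta+E^-}F\qquad(x_0\in\Delta).
\]
We define $c(H)=\limsup_N c_N(H)$. Then (ii) and (iii) follow.

Next, consider a smooth family $H_t$, and for infinitely many $N$ a critical point $x_N$ of index at most $d$ belonging to a parameter $t_N$.
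The function $-i\dot x_N$ is the projection of $-\nabla H_{t_N}(x_N)$ to $E_N$, so it is bounded in $L^2$.
After translating by $\Lambda$ and passing to a subsequence, $t_N\to t$ and $x_N$ converges uniformly to a path $x$.
The equation shows that $\dot x_N$ converges in $L^2$, so $x$ is an orbit of $H_t$ and the actions converge.
For every $\varepsilon>0$ we eventually have $\nabla^2H_{t_N}(x_N)\le\nabla^2H_t(x)+\varepsilon I$, and therefore $\mu(x)\le2$.
For a constant family this proves (i).

For (iv), fix $b'>b$.
By the previous paragraph, for all large $N$ we have $\bd_tF_t>-b'$ at every critical point of $F_t$ of index at most $d$.
Fix such an $N$.
Embed $X$ in a Euclidean space, and add to $F_t$ a small linear function that does not depend on $t$, cut off outside a large compact set.
The pairs $(t,x)$ with $x$ critical form a compact set, and the index is lower semicontinuous, so the inequality survives.
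By the theorems of Sard and Fubini, we can choose the linear function so that the perturbed $F_t$ is Morse for almost every $t$.

Near such a $t$, the critical points form finitely many smooth branches, and the minimax value is always attained on a branch of index $d$.
This value is Lipschitz in $t$.
Where it is differentiable, its derivative is $\bd_tF_t$ on one of these branches, so it exceeds $-b'$.
We integrate and let the perturbation tend to zero, to get $c_N(H_0)\le c_N(H_{t_*})+b't_*$.
Finally, let $N\to\infty$ and $b'\to b$.
\end{proof}

\section{Turning and the index}\label{sec:index}

Write the points of $\Cset^2$ as $q+ip$ with $q,p\in\Rset^2$.
For a symmetric $2\times2$ matrix $B$ and a positive diagonal matrix $D$, put
\[
\Sigma_B(q,p)=(q+Bp,\,p),\qquad \widehat D(q,p)=(Dq,\,D^{-1}p).
\]
The products $\widehat D\Sigma_B$ form a contractible group $\mathcal T$ of symplectic matrices.
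The next lemma bounds how much a flow of low index can rotate.
Part (b) gains one half-turn over part (a), and this gain is what makes our fraction smaller than $1$.

\begin{lemma}\label{lem:index}
Suppose that $\mu(S)\le2$ and that the flow of $S$ has the form
\[
\Psi(s)=U(s)\,T(s)\,U(0)^{-1},
\]
where $U$ is a continuous path in $\mathrm U(2)$, and $T$ is a continuous path in $\mathcal T$ from $I$ to $\widehat D\Sigma_B$.
Let $\tau$ be the increase of $\arg\det U(s)$ over $[0,1]$.
\begin{enumerate}
\item[(a)] We have $\tau\le2\pi+\theta$.
\item[(b)] For $C\ge1$ and $0<\eta<1$ there is $L=L(C,\eta)$ with the following property.
If $\|D^{\pm1}\|\le C$ and $B$ has an eigenvalue below $-L$, then $\tau\le\pi+\theta+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), take any $\eta\in(0,1)$ and any $C\ge\|D^{\pm1}\|$.
The path $R_{-\theta s}\Psi(s)$ is conjugate to $V(s)T(s)$, where $V(s)=U(0)^{-1}R_{-\theta s}U(s)$.
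Along $V$, the argument of the determinant increases by $\tau-\theta$.

We can write
\[
V(1)=O_1\diag(e^{i\beta_1},e^{i\beta_2})\,O_2,\qquad O_1,O_2\in\mathrm{SO}(2).
\]
Indeed, the symmetric unitary matrix $V(1)V(1)^{\mathsf T}$ is diagonalized by a rotation $O_1$; call its eigenvalues $e^{2i\beta_j}$.
The remaining factor $O_2$ is then real, and adding $\pi$ to $\beta_1$ if necessary makes its determinant $1$.
After changing $\beta_1$ by a multiple of $2\pi$, we have $\beta_1+\beta_2=\tau-\theta$.
The determinant detects the fundamental group of $\mathrm U(2)$.
So $V$ is homotopic, with fixed ends, to $O_1(s)\diag(e^{is\beta_1},e^{is\beta_2})\,O_2(s)$, where $O_j(s)$ is a path in $\mathrm{SO}(2)$ from $I$ to $O_j$.

We now modify the flow without increasing the index.
Choose $\varepsilon\in(0,\eta/2)$ so that both numbers $\beta'_j=\beta_j-\varepsilon$ are at distance at least $\eta/10$ from $\pi\Zset$.
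Choose $B^+\ge0$ so that $B'=B+B^+$ has two eigenvalues above $L$ in case (a), and one below $-L$ and one above $L$ in case (b).
The constant $L$ is fixed below.
If $\Phi$ is the flow of some $Q\ge0$, then $\Psi\Phi$ is the flow of $S+\Psi^{-\mathsf T}Q\Psi^{-1}\ge S$.
We apply this first with $\Phi(s)=U(0)\Sigma_{sB^+}U(0)^{-1}$.
We apply it again with $\Phi(s)=W^{-1}e^{-i\varepsilon s}W$, where $W$ is the endpoint of the flow obtained in the first step.
Both are flows of nonnegative operators.
The result is the flow of some $S'\ge S$, so $\mu(S')\le2$.
Up to homotopy with fixed ends, the only effect is to replace $\beta_j$ by $\beta'_j$ and $B$ by $B'$.

The new endpoint is $(X+iY)\widehat D\Sigma_{B'}$, where $X+iY$ is unitary and $Y=O_1\diag(\sin\beta'_j)\,O_2$.
If it fixes $(q,p)$, then $u=D(q+B'p)$ satisfies
\[
Yu+XD^{-1}p=p,\qquad Xu-YD^{-1}p=D^{-1}u-B'p .
\]
Since $\|Y^{-1}\|\le1/\sin(\eta/10)$, these equations give $|u|\le C'|p|$ and $|B'p|\le C'|p|$, where $C'$ depends only on $C$ and $\eta$.
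Fix $L>\max\{C',\,4/\sin(\eta/10)\}$.
Then $p=0$ and $u=0$, so the endpoint has no nonzero fixed vector.

This remains true while we contract the paths $O_j(s)$ to the constant path, move $D$ linearly to $I$, and rotate $B'$ into a diagonal matrix $\diag(b_1,b_2)$.
As $\mathcal T$ is contractible, \eqref{eq:cz} shows that $\mu(S')-2$ is the sum of the indices of the two planar paths
\[
s\mapsto e^{is\beta'_j}\begin{pmatrix}1&sb_j\\0&1\end{pmatrix},\qquad j=1,2 .
\]
The endpoint of such a path has trace $2\cos\beta'_j+b_j\sin\beta'_j$, so it is hyperbolic.
The shear turns each vector by less than $\pi$, clockwise if $b_j>0$ and counterclockwise if $b_j<0$.
Hence the index is $\lfloor\beta'_j/\pi\rfloor$ if $b_j>0$, and $\lfloor\beta'_j/\pi\rfloor+1$ if $b_j<0$.

Let $\nu$ be the number of negative $b_j$, so that $\nu=0$ in case (a) and $\nu=1$ in case (b). We obtain
\[
0\ \ge\ \mu(S')-2\ =\ \nu+\lfloor\beta'_1/\pi\rfloor+\lfloor\beta'_2/\pi\rfloor\ >\ \nu-2+\frac{\tau-\theta-\eta}{\pi}.
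\]
This proves (b), and (a) follows by letting $\eta\to0$.
\end{proof}

A first consequence is that $c(H)$ is small when the support of $H$ is small, however large $H$ may be.

\begin{lemma}\label{lem:ball}
Let $K$ be a closed disk of radius $R$ in the plane. If $H$ is supported in $K\times K$, then $c(H)\le\theta R^2$.
\end{lemma}

\begin{proof}
Let $z_0$ be the center of $K$, let $x_0=(z_0,z_0)$, and put $\rho(x)=\frac12|x-x_0|^2$.
Then $\rho\le R^2$ on $K\times K$.
Take $\rho_1$ slightly larger than $R^2$.
Choose a smooth, convex, nonincreasing function $f$ that vanishes on $[\rho_1,\infty)$ and satisfies $f(R^2)\ge\max H$ and $-f'(0)>2\pi$.
Then $H\le f(\rho)$.

An orbit of $f(\rho)$ has the form $x_0+e^{i\alpha s}y$ with $\alpha=-f'(\rho)\ge0$.
The linearized flow along it is
\[
\xi\mapsto e^{i\alpha s}\bigl(\xi-is f''(\rho)\langle y,\xi\rangle y\bigr).
\]
This has the form required in Lemma~\ref{lem:index}, with $U(s)=e^{i\alpha s}U(0)$, where the first column of $U(0)$ is $-iy/|y|$ (or is arbitrary if $y=0$).
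Thus $\tau=2\alpha$, and an orbit with $\mu\le2$ has $\alpha<2\pi$.
It follows that $y\neq0$.
Then $e^{i\alpha}$ is an eigenvalue of $R_\theta$, so $\alpha\in\{0,\theta\}$.
By convexity, the action is $\alpha\rho+f(\rho)\le\alpha\rho_1+f(\rho_1)\le\theta\rho_1$.
Now use Proposition~\ref{prop:value}(i) and (ii), and let $\rho_1\to R^2$.
\end{proof}

\section{Curve shortening}\label{sec:flow}

Let $\Gamma$ be a smooth Jordan curve of length $\ell$ enclosing area $a$.
Parametrize it counterclockwise with constant speed by $\varphi\in\Rset/\Zset$, and let $\kappa(\varphi)$ be its curvature.
To the point at signed distance $r$ from $\Gamma(\varphi)$ along the inward normal, we give the coordinates $\varphi$ and
\[
h=\ell\,\bigl(r-\tfrac12\kappa(\varphi)r^2\bigr).
\]
Near $\Gamma$, the area form is $d\varphi\wedge dh$.
So the level curve $h=\sigma$ encloses area $a-\sigma$, and $-i\nabla h=\bd/\bd\varphi$.
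For small $\delta>0$, we call $\{0\le h<\delta\}$ the \emph{collar} of $\Gamma$, and the rest of the enclosed region its \emph{core}.

Let $\psi(\sigma)$ be a positive constant times $e^{-1/(\delta-\sigma)}$ for $\sigma<\delta$, and $0$ for $\sigma\ge\delta$.
Put $g(\sigma)=-\int_\sigma^\infty\psi$, and choose the constant so that $g(0)=-2$.
We will use that on $[0,\delta)$ the function
\begin{equation}\label{eq:rho}
\varrho(\sigma)=-\psi'(\sigma)/\psi(\sigma)=(\delta-\sigma)^{-2}
\end{equation}
is increasing and at least $\delta^{-2}$.
Define $g_\Gamma$ to be $g(h)$ on the collar, $0$ on the core, and $-2$ outside $\Gamma$.

Given $M>0$, fix a smooth function $\chi$ that vanishes on $(-\infty,-1]$, has positive derivative on $(-1,\infty)$, and satisfies $\chi(0)=M$.
For two smooth Jordan curves, put
\[
H_{\Gamma,\Gamma'}(z,w)=\chi(G),\qquad G=g_\Gamma(z)+g_{\Gamma'}(w).
\]
This is a smooth Hamiltonian, because it vanishes when $z$ is near $\Gamma$ or $w$ is near $\Gamma'$.
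Along its flow, $G$ is constant, and a point in a core does not move.
A point in a collar stays on its level curve $h=\sigma$, and its coordinate $\varphi$ grows at the constant rate $\chi'(G)\psi(\sigma)$.
We write $\alpha_1$ and $\alpha_2$ for the rates of $z$ and $w$, with the value $0$ for a point at rest.

\begin{proposition}\label{prop:upper}
Let $\Gamma$ be a smooth Jordan curve enclosing area $a$, and let $M>0$. Then
\[
\limsup_{\delta\to0}\ c(H_{\Gamma,\Gamma})\ \le\ \frac{\pi+\theta}{2\pi}\,a .
\]
\end{proposition}

\begin{proof}
Let $\Gamma_t$ be the curve shortening flow starting at $\Gamma$, in which each point moves along the inward normal with speed $\kappa$.
By the theorems of Gage and Hamilton~\cite{gage-hamilton} and Grayson~\cite{grayson},
$\Gamma_t$ is a smooth Jordan curve for $0\le t<a/2\pi$, it stays in the convex hull of $\Gamma$, and it shrinks to a point as $t\to a/2\pi$.
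Given $0<\eta<1$, choose $t_*<a/2\pi$ such that $\Gamma_{t_*}$ lies in a disk of radius $\eta$.
For small $\delta$, the functions $H_t=H_{\Gamma_t,\Gamma_t}$, $0\le t\le t_*$, form a smooth family.

We claim that, if $\delta$ is small enough, every orbit $x$ of every $H_t$ with $\mu(x)\le2$ satisfies
\begin{equation}\label{eq:rate}
\int_0^1(\bd_tH_t)(x)\,ds\ \ge\ -(\pi+\theta+2\eta).
\end{equation}
Proposition~\ref{prop:value}(iv) and Lemma~\ref{lem:ball} then give
\[
c(H_0)\ \le\ \theta\eta^2+(\pi+\theta+2\eta)\,\frac a{2\pi},
\]
and the proposition follows as $\eta\to0$.
In the proof of the claim, $C$ denotes various constants that depend on $\theta$ and on the family $(\Gamma_t)_{t\le t_*}$, but not on $\delta$, $t$, or the orbit.

Let $x(0)=(z,w)$ and $x(1)=(z',w')$. Along the orbit, the chain rule gives
\[
\bd_tH_t=\alpha_1\,\bd_th(z(s))+\alpha_2\,\bd_th(w(s)),
\]
where a term with $\alpha_j=0$ is omitted. So \eqref{eq:rate} holds if $\alpha_1=\alpha_2=0$.
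If just one rate were zero, then one point would be in the collar and the other in the core.
The latter would be at rest although $z\ne w$, contrary to \eqref{eq:side}.
We may therefore assume that both points move, on levels $\sigma_1,\sigma_2\in(0,\delta)$.
By the symmetry between $z$ and $w$, assume $\sigma_1\le\sigma_2$. Then $\alpha_1\ge\alpha_2>0$.

Let $\tau_1$ and $\tau_2$ be the signed angles through which the tangents turn along the paths of $z$ and $w$, and put $\tau=\tau_1+\tau_2$.
A level curve turns by $2\pi$ in each period of $\varphi$, so
\begin{equation}\label{eq:turn}
|\tau_j|\le C\alpha_j,\qquad |\tau_j-2\pi\alpha_j|\le C .
\end{equation}
On $\Gamma_t$ itself we have $\bd_th=-\kappa|\nabla h|=-\kappa\ell$, which is minus the rate of turning per unit of $\varphi$.
Both quantities are smooth near the curve, so in the collar they agree up to $C\delta$. Hence
\begin{equation}\label{eq:deriv}
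\Bigl|\int_0^1(\bd_tH_t)(x)\,ds+\tau\Bigr|\ \le\ C\delta\,(\alpha_1+\alpha_2).
\end{equation}

Next we put the linearized flow into the form of Lemma~\ref{lem:index}.
In the collar coordinates, $H_t$ is the function $K(\sigma_1,\sigma_2)=\chi(g(\sigma_1)+g(\sigma_2))$.
The flow adds $s\nabla K$ to $(\varphi_1,\varphi_2)$, so its derivative is $\Sigma_{sK''}$, where $K''$ is the Hessian.
The collar coordinates preserve area.
The derivative of the product chart at $x(s)$ can thus be written as $U(s)\widehat{D_s}\Sigma_{B_s}$.
Here $U(s)$ is the diagonal unitary matrix formed by the two unit tangents, and $D_s$ and $B_s$ are diagonal, with $\|D_s^{\pm1}\|,\|B_s\|\le C$.
Therefore $\Psi(s)=U(s)T(s)U(0)^{-1}$, where $T(s)\in\mathcal T$ and $T(1)=\widehat D\Sigma_B$ with
\begin{equation}\label{eq:B}
D=D_1D_0^{-1},\qquad B=D_0\,(K''+B_1-B_0)\,D_0 .
\end{equation}
The increase of $\arg\det U(s)$ is $\tau$.
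Lemma~\ref{lem:index}(a) gives $\tau\le2\pi+\theta$, and then \eqref{eq:turn} gives $\alpha_1+\alpha_2\le C$.
In view of \eqref{eq:deriv}, it remains to prove that $\tau\le\pi+\theta+\eta$ for small $\delta$.

We may assume that $\tau\ge\pi$, so that $\alpha_1\ge1/C$ by \eqref{eq:turn}.
We show that $K''$ has a large negative eigenvalue.
The vector $u=(\alpha_2,-\alpha_1)$ is orthogonal to $(\psi(\sigma_1),\psi(\sigma_2))$, so the term of $K''$ containing $\chi''$ vanishes on it.
Using \eqref{eq:rho}, we get
\begin{equation}\label{eq:neg}
\langle K''u,u\rangle=-\alpha_1\varrho(\sigma_1)\,\alpha_2^2-\alpha_2\varrho(\sigma_2)\,\alpha_1^2\ \le\ -\tfrac12\,\alpha_2\varrho(\sigma_2)\,|u|^2 .
\end{equation}
If $\alpha_2\ge\delta$, then $\alpha_2\varrho(\sigma_2)\ge1/\delta$.
If $\alpha_2<\delta$, we use the fact that the four endpoints form a rectangle.
By \eqref{eq:side},
\[
\sigma_2-\sigma_1\ \le\ C|z-w|\ \le\ C|w'-w|\ \le\ C\alpha_2 .
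\]
Since $\varrho$ is increasing, this yields
\[
\log\frac1{C\delta}\ \le\ \log\frac{\alpha_1}{\alpha_2}=\int_{\sigma_1}^{\sigma_2}\varrho\ \le\ C\,\alpha_2\varrho(\sigma_2).
\]
In both cases, $\alpha_2\varrho(\sigma_2)$ is bounded below by a quantity that is independent of $t$ and of the orbit, and that tends to infinity as $\delta\to0$.
By \eqref{eq:B} and \eqref{eq:neg}, for small $\delta$ the matrix $B$ has an eigenvalue below $-L(C,\eta)$.
Lemma~\ref{lem:index}(b) now gives $\tau\le\pi+\theta+\eta$, which proves the claim.
\end{proof}

\section{Nested boundaries}\label{sec:nested}

We prove Theorems~\ref{thm:main} and~\ref{thm:disk} together, beginning with smooth curves.
Let $\Gamma$ and $\Gamma'$ be disjoint smooth Jordan curves, with $\Gamma'$ inside $\Gamma$, enclosing areas $a$ and $a'$.
Suppose that $\Gamma$ lies in a disk of radius $R$, and that there is a number $M$ with
\begin{equation}\label{eq:M}
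\min\Bigl\{\frac{\pi+\theta}{2\pi}\,a,\ \theta R^2\Bigr\}<M<a' .
\end{equation}
Assume, for a contradiction, that there is no $\theta$-rectangle between $\Gamma$ and $\Gamma'$.
As the curves are compact and disjoint, for small $\delta$ there is none between their collars either.
We also take $\delta$ so small that $\Gamma'$ lies in the core of $\Gamma$ and $a'-\delta>M$.
Put $H=H_{\Gamma,\Gamma'}$.

Consider an orbit of $H$ starting at $(z,w)$.
If $z\ne w$, then both points move, by \eqref{eq:side}.
They then stay in their collars, and the endpoints form a $\theta$-rectangle between the collars, which is impossible.
Hence $z=w$, and the orbit is closed. There are three cases.
\begin{itemize}
\item $H=0$ on the orbit. Then the orbit is constant, and its action is $0$.
\item $w$ lies in the core of $\Gamma'$. Then the orbit is constant, and its action is $M$.
\item $H>0$ and $w$ lies in the collar of $\Gamma'$.
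Then $z$ rests in the core of $\Gamma$, while $w$ runs counterclockwise around its level curve a positive whole number of times.
The action is at least $a'-\delta>M$.
\end{itemize}
Now $H$ equals $M$ near some point $x_0\in\Delta$.
For small $\lambda>0$, parts (ii) and (iii) of Proposition~\ref{prop:value} give
\[
0<\lambda M\le c(\lambda H)\le c(H)\le M .
\]
By part (i) and the list above, $c(H)=M$.

On the other hand, $g_{\Gamma'}\le g_\Gamma$, so $c(H)\le c(H_{\Gamma,\Gamma})$.
By Proposition~\ref{prop:upper}, Lemma~\ref{lem:ball}, and \eqref{eq:M}, the latter is less than $M$ when $\delta$ is small.
This contradiction settles the smooth case.

Now let $\Omega$ and $P$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:disk}.
Let $\widehat P$ be the union of $P$ and the bounded components of its complement.
Since $\Omega$ is simply connected, $\widehat P\subset\Omega$.
Since $P$ is connected and is not a point, the complement of $\widehat P$ in the Riemann sphere is conformally a disk, as is $\Omega$.

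Taking images of concentric circles under the two Riemann maps, we obtain smooth Jordan curves $\Gamma_n$ and $\Gamma'_n$.
The open regions bounded by $\Gamma_n$ increase to $\Omega$, and the closed regions bounded by $\Gamma'_n$ decrease to $\widehat P$.
For large $n$, the curve $\Gamma'_n$ lies inside $\Gamma_n$.
The area inside $\Gamma_n$ is less than $\area(\Omega)$, and the area inside $\Gamma_n'$ is greater than $\area(P)$.
So \eqref{eq:M} holds for some $M$, and there is a $\theta$-rectangle between $\Gamma_n$ and $\Gamma'_n$.

A subsequence of these rectangles converges.
The limit has two adjacent vertices on $\bd\Omega$ and the other two on $\bd\widehat P\subset\bd P$.
These two sets are disjoint, so the limit is not a point, and it is the required $\theta$-rectangle.
This proves Theorems~\ref{thm:main} and~\ref{thm:disk}.
Theorem~\ref{thm:square} is the case where $\theta=\pi/2$, $\Omega$ is the open region bounded by $\Gamma$, and $P$ is the closed region bounded by $\Gamma'$.

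\medskip
The bound $\pi+\theta$ on the turning comes from the index alone, and there is no reason to expect it to be attained throughout the flow.
When $\Omega$ is a disk, Theorem~\ref{thm:disk} gives the fraction $\theta/\pi$, which is $1/2$ for squares.
This suggests the following.

\begin{conjecture}
Theorem~\ref{thm:main} remains true with $\theta/\pi$ in place of $(\pi+\theta)/2\pi$.
\end{conjecture}

\end{document}
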